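\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}
\begin{document}

\title{\textit{Sharp monotonicity of the best Sobolev constants with respect to their exponents}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a smooth bounded domain $\Omega\subset\mathbb{R}^N$, $N\geq2$, set
\[
\lambda_{p,q}(\Omega):=\inf\left\{\|\nabla u\|_{L^p(\Omega)}^p:u\in C_c^\infty(\Omega)\text{ and }\|u\|_{L^q(\Omega)}=1\right\},
\]
and let $R_{p,q}(\Omega)$ be the radius of the ball that has the same constant. Suppose that $\Omega$ is not a ball.

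The first part shows that, for each $p>1$, the function $q\mapsto R_{p,q}(\Omega)$ is strictly decreasing in the whole subcritical range, which includes $q=\infty$ when $p>N$. Thus the Kohler-Jobin inequality holds between any two of these constants, and not only when one of them is the torsional constant.

The second part shows that, for $p\geq N$, the radius $R_{p,q}(\Omega)$ also decreases strictly with $p$, when either $\frac1p-\frac1q$ is fixed or $q=\infty$. In particular, if $N\leq p<\tilde p$, balls are the only minimizers of the first eigenvalue of the $\tilde p$-Laplacian among domains with a given first eigenvalue of the $p$-Laplacian. In the plane the condition $p\geq2$ is optimal.
\end{abstract}

\section{Introduction}

Fix $N\geq2$ and a bounded domain $\Omega\subset\mathbb{R}^N$ with smooth boundary. We call a pair $(p,q)$ \emph{admissible} if $1<p<\infty$, $1\leq q\leq\infty$ and
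\[
\kappa=\kappa(p,q):=1-\frac Np+\frac Nq>0.
\]
For such pairs the immersion $W_0^{1,p}(\Omega)\hookrightarrow L^q(\Omega)$ is compact, and its best constant
\begin{equation}
\lambda_{p,q}(\Omega):=\inf\left\{\|\nabla u\|_p^p:u\in C_c^\infty(\Omega)\text{ and }\|u\|_q=1\right\}\label{lam}
\end{equation}
is attained in $W_0^{1,p}(\Omega)$. By an \emph{extremal function} we mean a positive minimizer with $\|u\|_q=1$. (We write $\|\cdot\|_r$ for the $L^r$ norm, $p'=p/(p-1)$, $B_R$ for the ball of radius $R$ centered at the origin, and $\omega_N=|B_1|$.)

The case $q=1$ corresponds to the $p$-torsional rigidity, and $q=p$ to the first eigenvalue of the $p$-Laplacian. If $q<\infty$, an extremal function solves
\begin{equation}
-\Delta_pu=\lambda u^{q-1}\text{ \ and \ }u>0\text{ \ in }\Omega,\qquad u=0\text{ \ on }\partial\Omega,\label{EL}
\end{equation}
with $\lambda=\lambda_{p,q}(\Omega)$. The constant $\Lambda_p(\Omega):=\lambda_{p,\infty}(\Omega)$, $p>N$, was studied by Ercole and Pereira \cite{EP}. They proved that its extremal functions have a single maximum point $x_p$ and satisfy
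\begin{equation}
-\Delta_pu=\Lambda_p(\Omega)\delta_{x_p}.\label{dirac}
\end{equation}
For a ball, the extremal function is $1-(|x|/R)^{\frac{p-N}{p-1}}$ and
\begin{equation}
\Lambda_p(B_R)=N\omega_N\left(\frac{p-N}{p-1}\right)^{p-1}R^{N-p}.\label{ball}
\end{equation}
They also showed that $\lambda_{p,q}(\Omega)\to\Lambda_p(\Omega)$ as $q\to\infty$, and that $\Lambda_p(\Omega)^{-1/p}$ tends to the inradius $R_\Omega$ as $p\to\infty$.

Both limits start from a monotonicity: $\lambda_{p,q}(\Omega)|\Omega|^{p/q}$ decreases with $q$, and $(\Lambda_p(\Omega)/|\Omega|)^{1/p}$ increases with $p$. These facts come from the H\"older inequality and involve the volume of $\Omega$. Our purpose is to compare the constants directly with each other, in sharp form.

Since $\lambda_{p,q}(B_R)=\lambda_{p,q}(B_1)R^{-p\kappa}$, the ball that has the same constant as $\Omega$ has radius
\[
R_{p,q}(\Omega):=\left(\frac{\lambda_{p,q}(B_1)}{\lambda_{p,q}(\Omega)}\right)^{\frac1{p\kappa}}.
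\]
Domain monotonicity and Schwarz symmetrization give
\begin{equation}
R_\Omega\leq R_{p,q}(\Omega)\leq\left(|\Omega|/\omega_N\right)^{1/N}.\label{FK}
\end{equation}
The upper bound is the inequality of Saint-Venant for $q=1$, of Faber and Krahn for $q=p$, and of Talenti \cite{T94} for $q=\infty$.

A finer result is $R_{2,2}(\Omega)\leq R_{2,1}(\Omega)$, conjectured by P\'olya and Szeg\H{o} and proved by Kohler-Jobin \cite{KJ}. Brasco \cite{Br} extended it to $R_{p,q}(\Omega)\leq R_{p,1}(\Omega)$; see \cite{CFMW} for recent related work. The Kohler-Jobin rearrangement is built on the torsion problem, and so the smaller exponent in these inequalities is $1$.

Less is known about the dependence on $p$. Lindqvist \cite{Lq} observed that $p\lambda_{p,p}(\Omega)^{1/p}$ is increasing, which contains the Cheeger inequality. The search for the optimal constant in these generalized Cheeger inequalities, that is, for the infimum of $\lambda_{\tilde p,\tilde p}(\Omega)^{1/\tilde p}/\lambda_{p,p}(\Omega)^{1/p}$ with $p<\tilde p$, was taken up by Briani, Buttazzo and Prinari \cite{BBP}. In the limit case $p=1$, $\tilde p=2$, the square does better than the disc (see \cite{Pa}). We are not aware of any pair $1<p<\tilde p<\infty$ for which the infimum has been determined in dimension $N\geq2$.

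Section \ref{part1} is devoted to the exponent $q$. We prove that, for all admissible pairs,
\begin{equation}
R_{p,\tilde q}(\Omega)\leq R_{p,q}(\Omega)\quad\text{if }q<\tilde q.\label{res1}
\end{equation}
The derivative of $\log\lambda_{p,q}(\Omega)$ with respect to $q$ is governed by the entropy of $u^q$ (compare \cite{Er}). We estimate this entropy by showing that $u^q$ is less concentrated than its counterpart in the ball with the same constant. Comparisons of this type go back to Chiti \cite{Ch} for $p=q=2$; see \cite{AFT} for $q=p$ and \cite{CR} for $q\leq p=2$. Our argument also covers $q>p$, and it does not need uniqueness of extremal functions.

In Section \ref{part2} we let $p$ vary and prove that
\begin{equation}
R_{\tilde p,\tilde q}(\Omega)\leq R_{p,q}(\Omega)\quad\text{if }N\leq p<\tilde p\text{ \ and \ }\frac1{\tilde q}\leq\max\left\{0,\frac1q-\frac1p+\frac1{\tilde p}\right\}.\label{res2}
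\end{equation}
Equality in (\ref{res1}) or (\ref{res2}) forces $\Omega$ to be a ball, and both inequalities extend to arbitrary domains. Two special cases of (\ref{res2}) are the sharp generalized Cheeger inequality
\begin{equation}
\frac{\lambda_{\tilde p,\tilde p}(\Omega)^{1/\tilde p}}{\lambda_{p,p}(\Omega)^{1/p}}\geq\frac{\lambda_{\tilde p,\tilde p}(B_1)^{1/\tilde p}}{\lambda_{p,p}(B_1)^{1/p}},\qquad N\leq p<\tilde p,\label{cheeger}
\end{equation}
and the sharp counterpart of the monotonicity in $p$ used in \cite{EP},
\[
\left(\frac{\Lambda_{\tilde p}(\Omega)}{\Lambda_{\tilde p}(B_1)}\right)^{\frac1{\tilde p-N}}\geq\left(\frac{\Lambda_p(\Omega)}{\Lambda_p(B_1)}\right)^{\frac1{p-N}},\qquad N<p<\tilde p.
\]

The main step towards (\ref{res2}) is Theorem \ref{entropy}: among all solutions of (\ref{EL}), in all domains, the relative entropy of $|\nabla u|^p$ with respect to $u^q$ is smallest for the radial one. This is not a rearrangement result. We obtain it from a vector field that involves the mean curvature of the level sets, with coefficients adapted to the radial solution. For $p$-harmonic functions, vector fields of this kind underlie the monotonicity formulas of \cite{AFM}. The threshold $p\geq N$ also appears in \cite{LNV}, where $\log|\nabla u|$ is shown to be a subsolution of the linearized $p$-Laplace equation.

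At the end of Section \ref{part2} we show that, for $N=2$, inequality (\ref{cheeger}) fails whenever $1<p<2$ and $p<\tilde p<p'$. So the threshold is optimal in the plane. We do not determine the optimal threshold for $N\geq3$.

The following regularity facts are used throughout. A weak solution of (\ref{EL}) belongs to $C^1(\overline\Omega)$ (see \cite{Li}), and its gradient does not vanish on $\partial\Omega$ (see \cite{Va}). By Schauder theory, it is smooth in $\{x\in\Omega:\nabla u\neq0\}$ and of class $C^2$ up to the boundary near $\partial\Omega$. The solution of (\ref{dirac}) has the same properties away from $x_p$.

\section{$R_{p,q}(\Omega)$ as a function of $q$\label{part1}}

In this section $p>1$ is fixed. We denote by $u^*:[0,\infty)\to[0,\infty)$ the decreasing rearrangement of $u\geq0$, and by $u^\sharp(x)=u^*(\omega_N|x|^N)$ its Schwarz symmetrization. By the P\'olya--Szeg\H{o} inequality, a ball has a radial extremal function $z$. If $q<\infty$, it satisfies
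\begin{equation}
z'<0,\qquad|z'(r)|^{p-1}=\lambda r^{1-N}\int_0^rz^{q-1}t^{N-1}\dd t\qquad(r>0).\label{radial}
\end{equation}

We recall two classical results.

\begin{enumerate}
\item[(P1)] (Hardy, Littlewood and P\'olya) Let $f,g\geq0$ be bounded and nonincreasing on $(0,L)$. Suppose that $\int_0^\sigma f\leq\int_0^\sigma g$ for all $\sigma$, with equality at $\sigma=L$. Then $\int_0^L\Phi(f)\leq\int_0^L\Phi(g)$ for every continuous convex $\Phi$. If $\Phi$ is strictly convex, equality implies $f=g$ a.e.

\item[(P2)] (Talenti \cite{T79}) If $0\leq v\in W_0^{1,p}(D)$ and $0\leq-\Delta_pv\leq M$ in the bounded open set $D$, then
\[
\|v\|_\infty\leq c_0M^{\frac1{p-1}}|D|^{\frac{p'}N},\qquad c_0:=\frac1{p'}N^{-\frac1{p-1}}\omega_N^{-\frac{p'}N}.
\]
\end{enumerate}

\begin{theorem}
\label{major}Let $(p,q)$ be admissible, $q<\infty$, and $R=R_{p,q}(\Omega)$. Let $u$ be an extremal function of $\lambda_{p,q}(\Omega)$ and $z$ a radial extremal function of $\lambda_{p,q}(B_R)$. Then
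\[
\int_0^\sigma(u^*)^q\leq\int_0^\sigma(z^*)^q\quad\text{for all }\sigma>0.
\]
\end{theorem}

\begin{proof}
The function $z_\rho(x):=(R/\rho)^{N/q}z(Rx/\rho)$ is extremal for $B_\rho$. Put
\[
U(\sigma):=\int_0^\sigma(u^*)^q,\qquad Z_\rho(\sigma):=\int_0^\sigma(z_\rho^*)^q=Z_1(\sigma/\rho^N).
\]
These functions are concave and of class $C^1$, and $Z_\rho$ is nonincreasing in $\rho$. We have $U\leq Z_\rho$ for small $\rho$, because $U(\sigma)\leq\min\{1,\|u\|_\infty^q\sigma\}$ and $Z_\rho(\sigma)\geq\min\{1,\sigma/|B_\rho|\}$. Let $\rho$ be the largest number in $(0,R]$ such that $U\leq Z_\rho$, and suppose that $\rho<R$. Then
\[
\mu:=\lambda_{p,q}(B_\rho)>\lambda:=\lambda_{p,q}(\Omega),
\]
and by (\ref{FK}) we may fix $L$ with $|B_\rho|<L<|\Omega|$.

We first claim that $U<Z_\rho$ in $(0,L]$. This is clear in $[|B_\rho|,L]$, where $U<1=Z_\rho$. Suppose that $U(\sigma_0)=Z_\rho(\sigma_0)$ with $0<\sigma_0<|B_\rho|$. The derivatives also agree at $\sigma_0$, so that $u^*(\sigma_0)=z_\rho^*(\sigma_0)=:t$. The function
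\[
w:=(u^\sharp-t)_++\min\{z_\rho,t\}\in W_0^{1,p}(B_\rho)
\]
equals $u^\sharp$ in the centered ball of volume $\sigma_0$ and equals $z_\rho$ outside it. Hence $\|w\|_q=1$ and $\|\nabla w\|_p\geq\|\nabla z_\rho\|_p$. Together with the P\'olya--Szeg\H{o} inequality, this gives
\[
\|\nabla(z_\rho-t)_+\|_p^p\leq\|\nabla(u^\sharp-t)_+\|_p^p\leq\|\nabla(u-t)_+\|_p^p.
\]
In view of the equations for $z_\rho$ and $u$, we obtain
\[
\mu\int z_\rho^{q-1}(z_\rho-t)_+\dd x\leq\lambda\int u^{q-1}(u-t)_+\dd x\leq\lambda\int z_\rho^{q-1}(z_\rho-t)_+\dd x.
\]
The last step is (P1) for the convex function $\Phi(\zeta)=(\zeta-t\zeta^{1-1/q})_+$. The last integral is positive, so this contradicts $\mu>\lambda$.

Next we claim that $u^*(0)<z_\rho^*(0)$. Otherwise both numbers equal some $M$, since $U\leq Z_\rho$. Property (P2) in the set $\{u>u^*(\sigma)\}$ and formula (\ref{radial}) then give
\begin{align*}
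M-u^*(\sigma)&\leq c_0(\lambda M^{q-1})^{\frac1{p-1}}\sigma^{\frac{p'}N},\\
M-z_\rho^*(\sigma)&=c_0(\mu M^{q-1})^{\frac1{p-1}}\sigma^{\frac{p'}N}(1+o(1))\quad\text{as }\sigma\to0.
\end{align*}
Thus $u^*(\sigma)>z_\rho^*(\sigma)$ for small $\sigma>0$, contradicting $U\leq Z_\rho$.

The two claims show that $\sup_{(0,L]}U/Z_\rho<1$. By concavity, $Z_{\rho_1}\geq(\rho/\rho_1)^NZ_\rho$ for $\rho_1>\rho$. So, if $\rho_1>\rho$ is close to $\rho$, we have $U\leq Z_{\rho_1}$ in $(0,L]$ and $Z_{\rho_1}=1$ in $[L,\infty)$. This contradicts the choice of $\rho$.
\end{proof}

For a probability density $f$ let $h(f):=-\int f\log f\dd x$.

\begin{corollary}
\label{hq}In the setting of Theorem \ref{major}, one has $\|u\|_r\leq\|z\|_r$ for $r>q$ and $\|u\|_r\geq\|z\|_r$ for $0<r<q$. Moreover, $h(u^q)>h(z^q)$ unless $\Omega$ is a ball.
\end{corollary}

\begin{proof}
Apply (P1) on $(0,|\Omega|)$ with $\Phi(\zeta)=\pm\zeta^{r/q}$ and $\Phi(\zeta)=\zeta\log\zeta$. If $h(u^q)=h(z^q)$, then $u^\sharp=z$, and hence $\|\nabla u^\sharp\|_p=\|\nabla u\|_p$. Since $z'<0$, the theorem of Brothers and Ziemer \cite[Theorem 1.1]{BZ} shows that $u$ is a translate of $z$.
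\end{proof}

The function $\alpha\mapsto\log\|f\|_{1/\alpha}$ is convex. In the interior of the interval where it is finite,
\begin{equation}
\frac{\mathrm d}{\mathrm d\alpha}\log\|f\|_{1/\alpha}=h\left(|f|^r/\|f\|_r^r\right),\qquad r=1/\alpha.\label{der}
\end{equation}
We also note that, by scaling, for every $R>0$,
\begin{equation}
\kappa\log\frac{R_{p,q}(\Omega)}R=\frac1p\log\lambda_{p,q}(B_R)-\frac1p\log\lambda_{p,q}(\Omega).\label{scal}
\end{equation}

\begin{theorem}
\label{monq}The function $q\mapsto R_{p,q}(\Omega)$ is continuous on the set of admissible $q\in[1,\infty]$. It is strictly decreasing unless $\Omega$ is a ball.
\end{theorem}

\begin{proof}
Let $I$ be the interval of admissible values of $\beta=1/q$. For $D=\Omega$ or a ball, the function
\[
\Psi_D(\beta):=-\frac1p\log\lambda_{p,1/\beta}(D)=\sup\left\{\log\|v\|_{1/\beta}:v\in C_c^\infty(D),\ \|\nabla v\|_p=1\right\}
\]
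is finite, convex and lower semicontinuous on $I$. Hence it is continuous on $I$ and locally Lipschitz in its interior. By (\ref{scal}), the same is true of $g(\beta):=\log R_{p,1/\beta}(\Omega)$.

Let $\beta_0=1/q$ be an interior point at which $\Psi_\Omega$ and $\Psi_{B_1}$ are differentiable, and take $R,u,z$ as in Theorem \ref{major}. The function $\log\|u\|_{1/\beta}-\log\|\nabla u\|_p$ touches $\Psi_\Omega$ from below at $\beta_0$. Therefore $\Psi_\Omega'(\beta_0)=h(u^q)$, and in the same way $\Psi_{B_R}'(\beta_0)=h(z^q)$. Differentiating (\ref{scal}) with $R$ fixed, we get
\[
\kappa\,g'(\beta_0)=h(u^q)-h(z^q).
\]
If $\Omega$ is not a ball, Corollary \ref{hq} gives $g'>0$ almost everywhere.
\end{proof}

\section{$R_{p,q}(\Omega)$ as $p$ increases\label{part2}}

Until Theorem \ref{monp} we assume $p>N$, and we set
\[
\theta:=\frac{N-2}{N-1},\qquad m:=\frac{p-N}{p(N-1)}.
\]
Note that
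\begin{equation}
0<m<p'm=\frac1{N-1}-\frac1{p-1}=\frac{p-2}{p-1}-\theta<1.\label{m}
\end{equation}

Where a function $u$ is smooth and $\nabla u\neq0$, we define
\[
\nu:=-\frac{\nabla u}{|\nabla u|},\qquad H:=\dv\nu,\qquad T:=(\nu\cdot\nabla)\nu,\qquad W:=H\nu-T.
\]
Here $H$ is the sum of the principal curvatures $\kappa_i$ of the level set, and $T$ is the component of $\nabla\log|\nabla u|$ tangent to it. We have
\[
\dv W=H^2-\sum_{i,l}\partial_i\nu_l\,\partial_l\nu_i=H^2-\sum_i\kappa_i^2\leq\theta H^2.
\]
Consequently, for any smooth $f\geq0$,
\begin{equation}
\dv(fW)\leq\theta fH^2+H\,\partial_\nu f-T\cdot\nabla f.\label{W}
\end{equation}

Now let $1\leq q<\infty$, and let $u$ solve (\ref{EL}) for some $\lambda>0$. We use the scale invariant quantities
\[
s:=\frac{|\nabla u|^p}{\lambda u^q},\qquad K:=\frac{uH}{|\nabla u|},\qquad\mathcal E(u):=\frac{\int_\Omega|\nabla u|^p\log s\dd x}{\int_\Omega|\nabla u|^p\dd x},
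\]
and the derivative $\partial:=\frac u{|\nabla u|}\partial_\nu$. The equation reads $\dv(|\nabla u|^{p-1}\nu)=\lambda u^{q-1}$, so that
\begin{equation}
\partial\log u=-1,\qquad\partial\log|\nabla u|=\frac{1/s-K}{p-1},\qquad\partial\log s=j:=q+\frac{p'}s-p'K.\label{flow}
\end{equation}

\begin{lemma}
\label{point}Let $a$ and $\varphi\geq0$ be smooth functions on $(0,\infty)$, and let
\[
X:=u|\nabla u|^{p-1}a(s)\,\nu+u^2|\nabla u|^{p-2}\varphi(s)\,W.
\]
Then, in $\{\nabla u\neq0\}$,
\[
\dv X\leq|\nabla u|^pP(s,K)-u^2|\nabla u|^{p-2}\big((p-2)\varphi+ps\varphi'\big)|T|^2,
\]
where
\begin{equation}
P(s,K):=\Big(\frac1s-1\Big)a+sa'j+K\left[\Big(\frac{p-2}{(p-1)s}-2-p'mK\Big)\varphi+s\varphi'j\right].\label{P}
\end{equation}
\end{lemma}

\begin{proof}
By the equation and (\ref{flow}), the first term of $X$ has divergence $|\nabla u|^p[(1/s-1)a+sa'j]$. For the second term, apply (\ref{W}) with $f=u^2|\nabla u|^{p-2}\varphi(s)$. By (\ref{flow}),
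\[
\theta fH^2+H\partial_\nu f=|\nabla u|^pK\left[\theta K\varphi-2\varphi+\frac{p-2}{p-1}\Big(\frac1s-K\Big)\varphi+s\varphi'j\right].
\]
The tangential gradient of $\log s$ is $pT$, so
\[
T\cdot\nabla f=u^2|\nabla u|^{p-2}\big((p-2)\varphi+ps\varphi'\big)|T|^2.
\]
It remains to use (\ref{m}).
\end{proof}

As a function of $K$, the expression $P$ is a polynomial of degree at most two, and the coefficient of $K^2$ is $-p'(s\varphi'+m\varphi)$. We want to choose $a$ and $\varphi$ so that $P$ is largest at the value that $K$ takes on a radial solution.

Let $z$ be a radial solution of (\ref{EL}) in a ball $B_R$, possibly with another $\lambda>0$. Denote by $k=(N-1)z/(r|z'|)$ and $J=q+p'/s-p'k$ the values of $K$ and $j$ for $z$. From (\ref{flow}) and (\ref{m}) we get
\begin{equation}
\partial k=-\gamma k,\qquad\partial J=-\frac{p'}sJ+p'\gamma k,\qquad\gamma:=1+\frac1{(p-1)s}+p'mk>0.\label{ode}
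\end{equation}
By (\ref{radial}),
\begin{equation}
\begin{array}{ll}
s\to0,\quad sk\to\frac{N-1}N,\quad sJ\to\frac{p'}N,\quad s\gamma\to\frac{p'}N&\text{as }r\to0,\\[4pt]
s\asymp(R-r)^{-q},\quad k\asymp s^{-1/q},\quad J\to q,\quad\gamma\to1&\text{as }r\to R,
\end{array}\label{asy}
\end{equation}
where $\asymp$ means that the ratio stays between two positive constants. Thus $J>0$ near $r=0$, and (\ref{ode}) shows that $\partial J>0$ at any zero of $J$. Hence $J>0$ in $(0,R)$, and $r\mapsto s$ is a diffeomorphism of $(0,R)$ onto $(0,\infty)$. From now on $k$, $J$ and $\gamma$ are regarded as functions of $s$. On such functions, $\partial=sJ\,\mathrm d/\mathrm ds$ along $z$.

\begin{lemma}
\label{ident}For any $a$ and $\varphi$, the function $A:=a+k\varphi$ satisfies
\begin{align}
sP(s,k)&=(1-s)A+s^2JA',\label{id1}\\
\frac{\partial P}{\partial K}(s,k)&=-p'sA'+\frac{sJ^2}{k^2}\left(\frac{k^2\varphi}J\right)'.\label{id2}
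\end{align}
\end{lemma}

\begin{proof}
Identity (\ref{id1}) follows from $sJk'=-\gamma k$ and
\[
\frac{p-2}{(p-1)s}-2-p'mk=\frac1s-1-\gamma.
\]
Next, differentiating (\ref{P}) and inserting $a'=A'-k'\varphi-k\varphi'$, we find
\[
\frac{\partial P}{\partial K}(s,k)=-p'sA'+sJ\varphi'+\left[\frac{p-2}{(p-1)s}-2-2p'mk+p'sk'\right]\varphi.
\]
Since $p'sk'=-sJ'-p'/s$, the bracket equals $-sJ'-2\gamma=-sJ'+2sJk'/k$. This gives (\ref{id2}).
\end{proof}

\begin{lemma}
\label{calib}There exist smooth functions $a$ and $\varphi>0$ such that $\omega:=s\varphi'+m\varphi>0$ and
\begin{equation}
P(s,K)=\log s-\mathcal E(z)-p'\omega(s)\,(K-k(s))^2.\label{square}
\end{equation}
Moreover, $a=O(1)$ and $\varphi\asymp s$ as $s\to0$, while $a=O(\log s)$ and $\varphi=O(1)$ as $s\to\infty$.
\end{lemma}

\begin{proof}
\emph{Step 1: the choice of $a$ and $\varphi$.} Let $c:=\mathcal E(z)$ and $\Pi(r):=r^{N-1}z|z'|^{p-1}$, so that $\mathrm d\Pi/\mathrm dr=r^{N-1}|z'|^p(1/s-1)$. Define $A$ by
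\[
\Pi(r)A(s(r)):=\int_0^r|z'|^p(\log s-c)\,t^{N-1}\dd t=-\int_r^R|z'|^p(\log s-c)\,t^{N-1}\dd t,
\]
and put $b:=-A'$. Differentiation gives
\begin{equation}
(1-s)A+s^2JA'=F(s):=s\log s-cs.\label{stein}
\end{equation}
The first integral shows that $A=O(s|\log s|)$ as $s\to0$. In the second one, as $r\to R$,
\[
\log s(t)=\log s(r)+q\log\frac{R-r}{R-t}+o(1),\qquad\frac{|z'(t)|^pt^{N-1}}{\Pi(r)}=\frac{1+O(R-r)}{R-r},
\]
uniformly for $r<t<R$. So $-A=\log s-c+q+o(1)$ as $s\to\infty$. By (\ref{stein}) and (\ref{asy}),
\begin{equation}
b=O(|\log s|)\text{ \ as }s\to0,\qquad sb\to1\text{ \ as }s\to\infty.\label{b}
\end{equation}
We may therefore define
\begin{equation}
\varphi(s):=\frac{p'J}{k^2}\int_s^\infty\frac{k^2b}{J^2},\qquad a:=A-k\varphi.\label{phi}
\end{equation}
By Lemma \ref{ident}, $P(s,k)=\log s-c$ and $\partial_KP(s,k)=0$. This is (\ref{square}). It remains to determine the signs of $\varphi$ and $\omega$.

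\emph{Step 2: an explicit comparison pair.} Let $\varphi_0:=s^{-m}$, and choose $a_0$ with
\[
p'a_0'=\theta s^{-m-2}-(2+qm)s^{-m-1}.
\]
For this pair the coefficients of $K^2$ and $K$ in (\ref{P}) both vanish, and
\[
sP(s,K)=F_0(s):=(1-s)a_0+s(qs+p')a_0'.
\]
Differentiating twice, we obtain
\begin{align*}
p's^{m+1}F_0''={}&(2+qm)(1+qm)(1-m)+\frac{\theta(m+2)}{N-1}\,s^{-2}\\
&+\big[\theta m(qm+q+1)+(2+qm)(1-p'm)(m+1)\big]s^{-1}.
\end{align*}
By (\ref{m}), $sF_0''$ is positive and strictly decreasing. Since $F''=1/s$,
\begin{equation}
F''/F_0''\text{ \ is positive and strictly increasing.}\label{ratio}
\end{equation}

Put $A_0:=a_0+k\varphi_0$, $b_0:=-A_0'$ and $\Gamma:=k^2s^{-m}/J$. Lemma \ref{ident} gives
\begin{equation}
(1-s)A_0+s^2JA_0'=F_0,\qquad-\Gamma'=\frac{p'k^2b_0}{J^2}.\label{b0}
\end{equation}
From the second identity and (\ref{ode}),
\[
p's^{m+1}b_0=2\gamma+mJ+sJ'=2+qm+p'mk-\frac\theta s+\frac{p'\gamma k}J.
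\]
Hence, by (\ref{asy}),
\begin{equation}
p's^{m+2}b_0\to1-\theta\text{ \ as }s\to0,\qquad p's^{m+1}b_0\to2+qm\text{ \ as }s\to\infty.\label{b0asy}
\end{equation}

\emph{Step 3: the quotient $b/b_0$.} Let $\mathcal My:=-(s^2Jy)''+(s-1)y'+2y$. Differentiating (\ref{stein}) and the first identity in (\ref{b0}) twice, we get
\[
\mathcal Mb=F'',\qquad\mathcal Mb_0=F_0''>0.
\]
We will use that, at a critical point of a function $Q$,
\begin{equation}
\mathcal M(Qy)=Q\,\mathcal My-s^2JyQ''.\label{crit}
\end{equation}

The equation $\mathcal My=0$ has a positive solution. Indeed, $A_1:=\Pi^{-1}\int_0^r|z'|^ps^{-1}t^{N-1}\dd t$ is positive and solves $(1-s)A_1+s^2JA_1'=1$, so that $\mathcal MA_1'=0$. Also $1/A_1=1-\bar s$, where $\bar s<s$ is the mean of $s$ over $B_r$ with weight $z^q$. Hence $s^2JA_1'=(s-\bar s)A_1>0$.

By (\ref{crit}), $b_0/A_1'$ has no local minimum. It is positive near $0$ and near $\infty$ by (\ref{b0asy}). Therefore $b_0>0$ everywhere.

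Let $Q:=b/b_0$. By (\ref{b}) and (\ref{b0asy}), $Q\to0$ as $s\to0$ and $Q\to\infty$ as $s\to\infty$. By (\ref{crit}), $Q\geq F''/F_0''$ at local minima and $Q\leq F''/F_0''$ at local maxima. Suppose that $Q(s_1)>Q(s_2)$ for some $s_1<s_2$. The minimum of $Q$ over $[s_1,\infty)$ is attained at some $s_3>s_1$, and $Q(s_1)>Q(s_3)\geq(F''/F_0'')(s_3)>0$. The maximum of $Q$ over $(0,s_3]$ is then attained at some $s_0\in(0,s_3)$, and (\ref{ratio}) gives
\[
Q(s_1)\leq Q(s_0)\leq(F''/F_0'')(s_0)<(F''/F_0'')(s_3)\leq Q(s_3).
\]
This is a contradiction. So $Q$ is nondecreasing, nonnegative and unbounded.

\emph{Step 4: conclusion.} By (\ref{b0}) and (\ref{asy}), $\Gamma'<0$ and $\Gamma(\infty)=0$. Formula (\ref{phi}) becomes
\[
s^m\varphi=\frac1\Gamma\int_s^\infty Q\,(-\Gamma').
\]
Thus $s^m\varphi$ is a mean of $Q$ over $(s,\infty)$, and so $s^m\varphi>Q\geq0$. It follows that
\[
s^{m-1}\omega=(s^m\varphi)'=-\frac{\Gamma'}\Gamma\,(s^m\varphi-Q)>0.
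\]
The bounds on $a$ and $\varphi$ follow from (\ref{phi}), (\ref{asy}), (\ref{b}), the sign $b\geq0$ and the estimates of $A$ in Step 1.
\end{proof}

\begin{theorem}
\label{entropy}Let $p>N$ and $1\leq q<\infty$. If $u$ solves (\ref{EL}) in $\Omega$ and $z$ is a radial solution in a ball, then
\[
\mathcal E(u)\geq\mathcal E(z).
\]
The inequality is strict unless $\Omega$ is a ball.
\end{theorem}

\begin{proof}
Let $X$ be the field of Lemma \ref{point}, with $a$ and $\varphi$ from Lemma \ref{calib}. By (\ref{m}), $p-2\geq pm$, so that $(p-2)\varphi+ps\varphi'\geq p\omega$. Hence, in $\{\nabla u\neq0\}$,
\[
\dv X\leq|\nabla u|^p(\log s-\mathcal E(z))-\mathcal D,
\]
where
\[
\mathcal D:=\omega(s)\left(p'|\nabla u|^p(K-k(s))^2+pu^2|\nabla u|^{p-2}|T|^2\right)\geq0.
\]

We cut off the critical points of $u$. Let $\eta$ be smooth and nondecreasing, with $\eta=0$ in $[0,1]$ and $\eta=1$ in $[2,\infty)$. The field $\eta(s/\varepsilon)X$ is smooth in $\Omega$. Dropping a nonpositive term in $|T|^2$ and then maximizing over $K$, we find for $0<s\leq1$
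\[
X\cdot\nabla\log s\leq|\nabla u|^p(a+K\varphi)\,j\leq|\nabla u|^p\,\frac{\big(p'a+(q+p'/s)\varphi\big)^2}{4p'\varphi}\leq C\frac{|\nabla u|^p}s=C\lambda u^q.
\]
So $X\cdot\nabla[\eta(s/\varepsilon)]$ is bounded above independently of $\varepsilon\leq1/2$, and it vanishes outside $\{\varepsilon<s<2\varepsilon\}$.

Near $\partial\Omega$ we have $s\asymp u^{-q}$ and $H$ is bounded. The flux of $X$ through $\{u=\delta\}$ is therefore $O(\delta|\log\delta|)$. We integrate $\dv(\eta(s/\varepsilon)X)$ over $\{u>\delta\}$, and let $\delta\to0$ and then $\varepsilon\to0$. Since $|\{0<s<2\varepsilon\}|\to0$, the result is
\[
\int_{\{\nabla u\neq0\}}\mathcal D\dd x\leq\big(\mathcal E(u)-\mathcal E(z)\big)\int_\Omega|\nabla u|^p\dd x.
\]

If $\mathcal E(u)=\mathcal E(z)$, then $T=0$ and $K=k(s)>0$ near $\partial\Omega$. Hence $|\nabla u|$, $s$ and $H$ are positive constants on each component of a level set close to the boundary. In the limit, each component of $\partial\Omega$ has constant nonnegative mean curvature with respect to the outer normal. By Alexandrov's theorem it is a sphere, and by the sign of the curvature it encloses $\Omega$. So $\Omega$ is a ball.
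\end{proof}

The corresponding result for $q=\infty$ has explicit coefficients.

\begin{theorem}
\label{entinf}Let $p>N$ and $R=R_{p,\infty}(\Omega)$. Let $u$ and $z$ be extremal functions of $\Lambda_p(\Omega)$ and $\Lambda_p(B_R)$. Then
\[
\int_\Omega|\nabla u|^p\log|\nabla u|\dd x\geq\int_{B_R}|\nabla z|^p\log|\nabla z|\dd x.
\]
The inequality is strict unless $\Omega$ is a ball.
\end{theorem}

\begin{proof}
Let $\Lambda:=\Lambda_p(\Omega)$, $\tau:=\frac{p-N}{p-1}$ and $v:=1-u$. Define
\[
\ell:=\log|\nabla u|+\frac1{pm}\log v-\log\frac\tau R,\qquad G:=\frac H{|\nabla u|},\qquad G_0:=\frac1{p'mv}.
\]
For $z$ one has $\ell=0$ and $G=G_0$. Testing (\ref{dirac}) with functions of $u$ shows that $u$ is uniformly distributed in $(0,1)$ under the measure $\Lambda^{-1}|\nabla u|^p\mathrm dx$. The same holds for $z$, with the same $\Lambda$. So we have to prove that $\int_\Omega|\nabla u|^p\ell\dd x\geq0$.

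Consider, in $\{\nabla u\neq0\}\setminus\{x_p\}$, the field $X:=|\nabla u|^{p-1}a\,\nu+|\nabla u|^{p-2}\varphi(v)W$, where
\[
\varphi(v):=\frac{v-v^2+v^2\log v}{p-1},\qquad a:=-(1-v)\ell-\varphi(v)G_0.
\]
In $(0,1)$ we have $\varphi>0$ and $\varphi'-2\varphi/v+(1-v)/(p-1)=0$. Write $D:=|\nabla u|^{-1}\partial_\nu$. Since $u$ is $p$-harmonic,
\[
Dv=1,\qquad D\log|\nabla u|=-\frac G{p-1},\qquad D\ell=\frac{G_0-G}{p-1},\qquad DG_0=-p'mG_0^2.
\]
Using (\ref{W}) and (\ref{m}) as in Lemma \ref{point}, we get
\begin{align*}
\frac{\dv X}{|\nabla u|^p}+(p-2)\varphi\frac{|T|^2}{|\nabla u|^2}&\leq\ell-p'm\varphi\,(G^2-G_0^2)+(G-G_0)\Big(\varphi'+\frac{1-v}{p-1}\Big)\\
&=\ell-p'm\varphi\,(G-G_0)^2.
\end{align*}

The field $X$ vanishes on $\partial\Omega$. At the pole we use the theorem of Kichenassamy and V\'eron \cite[Theorem 1.1 and Remark 1.6]{KV} (see also \cite{HS}): a solution of (\ref{dirac}) satisfies
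\[
\lim_{x\to x_p}\frac{u(x_p)-u(x)}{|x-x_p|^\tau}=\frac1\tau\left(\frac\Lambda{N\omega_N}\right)^{\frac1{p-1}}.
\]
By (\ref{ball}) this limit is $R^{-\tau}$. Thus the $p$-harmonic functions $\rho^{-\tau}v(x_p+\rho x)$ converge to $(|x|/R)^\tau$ as $\rho\to0$, locally uniformly in $\mathbb{R}^N\setminus\{0\}$. Interior estimates give convergence in $C^1_{\rm loc}$, and then in $C^2_{\rm loc}$, because the limit has no critical points. Hence $\ell\to0$ and $v(G-G_0)\to0$ as $x\to x_p$. Since $\int_{\{v=\delta\}}|\nabla u|^{p-1}=\Lambda$ for small $\delta$,
\[
\int_{\{v=\delta\}}X\cdot\nu=\int_{\{v=\delta\}}|\nabla u|^{p-1}\big(\varphi\,(G-G_0)-(1-v)\ell\big)\to0\quad\text{as }\delta\to0.
\]

For small $\varepsilon$, the set $\{|\nabla u|\leq2\varepsilon\}$ lies in a fixed compact subset of $\Omega\setminus\{x_p\}$, where $\varphi$ is bounded away from zero. At its noncritical points,
\[
X\cdot\nabla\log|\nabla u|\leq-|\nabla u|^p\,\frac{(a+\varphi G)G}{p-1}\leq\frac{|\nabla u|^pa^2}{4(p-1)\varphi}\leq C.
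\]
Integrating the divergence of $\eta(|\nabla u|/\varepsilon)X$ as in the previous proof, we obtain
\[
\int_\Omega|\nabla u|^p\ell\dd x\geq\int_{\{\nabla u\neq0\}}\varphi\left(p'm|\nabla u|^p(G-G_0)^2+(p-2)|\nabla u|^{p-2}|T|^2\right)\mathrm dx.
\]
If the left-hand side vanishes, then $T=0$ and $G=G_0>0$ near $\partial\Omega$, and $\Omega$ is a ball as before.
\end{proof}

We can now prove (\ref{res2}).

\begin{theorem}
\label{monp}Let $(p,q)$ and $(\tilde p,\tilde q)$ be admissible, with
\[
N\leq p<\tilde p\quad\text{and}\quad\frac1{\tilde q}\leq\max\left\{0,\frac1q-\frac1p+\frac1{\tilde p}\right\}.
\]
If $\Omega$ is not a ball, then $R_{\tilde p,\tilde q}(\Omega)<R_{p,q}(\Omega)$.
\end{theorem}

\begin{proof}
For $\alpha\in[1/\tilde p,1/p]$ let $p_\alpha:=1/\alpha$. We consider two kinds of segments:
\begin{enumerate}
\item[(A)] $1/q_\alpha:=\alpha-1/p+1/q$, assumed positive on the whole interval;
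\item[(B)] $q_\alpha:=\infty$, with $p>N$.
\end{enumerate}
Let $g(\alpha):=\log R_{p_\alpha,q_\alpha}(\Omega)$. It suffices to prove that $g(1/\tilde p)<g(1/p)$ in both cases. Indeed, if $1/q-1/p+1/\tilde p>0$, the theorem follows from (A) and Theorem \ref{monq}. Otherwise $\tilde q=\infty$, and it follows from Theorem \ref{monq} and (B), preceded by a short segment of type (A) when $p=N$.

Write $S_D(\alpha):=\alpha\log\lambda_{p_\alpha,q_\alpha}(D)$ and $\Phi_w(\alpha):=\log\|\nabla w\|_{p_\alpha}-\log\|w\|_{q_\alpha}$. The function $S_D$ is upper semicontinuous, being the infimum of $\Phi_w$ over $w\in C_c^\infty(D)\setminus\{0\}$. For $\alpha<\alpha_0$, the H\"older inequality gives
\[
S_D(\alpha)\geq(\alpha-\alpha_0)\log|D|+\alpha_0\log\lambda_{p_{\alpha_0},q_\alpha}(D).
\]
By the continuity in Theorem \ref{monq}, $S_D$ is continuous from the left. Hence so is $g$.

We claim that, for every $\alpha_0\in[1/\tilde p,1/p)$,
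\begin{equation}
\liminf_{\alpha\downarrow\alpha_0}\frac{g(\alpha)-g(\alpha_0)}{\alpha-\alpha_0}>0.\label{dini}
\end{equation}
Note that $p_{\alpha_0}>N$. Let $u$ be an extremal function of $\Omega$ at $\alpha_0$, and let $B$ be the centered ball of radius $e^{g(\alpha_0)}$. By (\ref{scal}),
\begin{equation}
\kappa(p_\alpha,q_\alpha)\big(g(\alpha)-g(\alpha_0)\big)\geq\big(S_B(\alpha)-S_B(\alpha_0)\big)-\big(\Phi_u(\alpha)-\Phi_u(\alpha_0)\big).\label{env}
\end{equation}

In case (B), let $z$ be the extremal function of $B$ at $\alpha_0$. The behavior at the pole shows that $|\nabla u|$ and $|\nabla z|$ are integrable to some power larger than $p_{\alpha_0}$, so (\ref{der}) applies. The function $S_B$ is smooth by (\ref{ball}), and $\Phi_z$ touches it from above at $\alpha_0$. Hence $S_B'(\alpha_0)=\Phi_z'(\alpha_0)$. By (\ref{der}) and Theorem \ref{entinf}, $\Phi_z'(\alpha_0)>\Phi_u'(\alpha_0)$. This proves (\ref{dini}).

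In case (A), write $(p_0,q_0):=(p_{\alpha_0},q_{\alpha_0})$, so that $q_0>1$. Let $w$ solve (\ref{EL}) with these exponents, in $\Omega$ or in $B$, with $\|w\|_{q_0}=1$. Then $|\nabla w|^{p_0}/\|\nabla w\|_{p_0}^{p_0}=sw^{q_0}$. Testing the equation with $w\log w$ gives $\int(s-1)w^{q_0}\log w\dd x=-1$. So, by (\ref{der}),
\begin{equation}
\Phi_w'(\alpha_0)=h(sw^{q_0})-h(w^{q_0})=q_0-\mathcal E(w).\label{phider}
\end{equation}

Take $\alpha_n\downarrow\alpha_0$ realizing the lower limit in (\ref{dini}), and radial extremal functions $z_n$ of $B$ at $\alpha_n$. The corresponding best constants are bounded. The $z_n$ are uniformly bounded by Morrey's inequality, and then uniformly Lipschitz by (\ref{radial}). Using (\ref{radial}) again, a subsequence converges in $C^1(\overline B)$ to a function $z$ with $\|z\|_{q_0}=1$, which is a radial solution of (\ref{EL}) for $(p_0,q_0)$ and some $\lambda>0$. By the mean value theorem and (\ref{der}),
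\[
\frac{S_B(\alpha_n)-S_B(\alpha_0)}{\alpha_n-\alpha_0}\geq\frac{\Phi_{z_n}(\alpha_n)-\Phi_{z_n}(\alpha_0)}{\alpha_n-\alpha_0}\to\Phi_z'(\alpha_0).
\]
By (\ref{env}) and (\ref{phider}), the lower limit in (\ref{dini}) is at least $(\mathcal E(u)-\mathcal E(z))/\kappa$. This is positive by Theorem \ref{entropy}, and the claim is proved.

Finally, by (\ref{dini}) there is $\alpha_1$ with $g(\alpha_1)>g(1/\tilde p)$. The set $\{\alpha:g(\alpha)\geq g(\alpha_1)\}$ contains its supremum, by left continuity. By (\ref{dini}) this supremum is $1/p$.
\end{proof}

\begin{corollary}
If $\Omega$ is not a ball, the functions $p\mapsto R_{p,p}(\Omega)$ on $[N,\infty)$ and $p\mapsto R_{p,\infty}(\Omega)$ on $(N,\infty)$ decrease strictly to the inradius $R_\Omega$.
\end{corollary}

\begin{proof}
The monotonicity is contained in Theorem \ref{monp}. The limits follow from $\lambda_{p,p}(\Omega)^{-1/p}\to R_\Omega$ (see \cite{JLM}) and $\Lambda_p(\Omega)^{-1/p}\to R_\Omega$ (see \cite{EP}), applied to $\Omega$ and to $B_1$.
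\end{proof}

\begin{corollary}
Inequalities (\ref{res1}) and (\ref{res2}) hold for every domain $\Omega\subset\mathbb{R}^N$, with the convention $R_{p,q}(\Omega)=\infty$ if $\lambda_{p,q}(\Omega)=0$.
\end{corollary}

\begin{proof}
Exhaust $\Omega$ by an increasing sequence of smooth bounded domains $\Omega_n$. By (\ref{lam}), $R_{p,q}(\Omega_n)\to R_{p,q}(\Omega)$ for every admissible pair.
\end{proof}

\subsection{Optimality of the condition $p\geq N$ in the plane}

For $p<2$, a disc with a slightly corrugated boundary violates (\ref{cheeger}). We use polar coordinates $(r,\vartheta)$.

\begin{proposition}
Let $N=2$, $p>1$ and $\Omega_{\varepsilon,n}:=\{r<\exp(\frac\varepsilon n\cos n\vartheta)\}$. There is a constant $C_p$ such that, for all small $\varepsilon>0$ and all integers $n\geq n_0(\varepsilon,p)$,
\[
\left|n\log R_{p,p}(\Omega_{\varepsilon,n})+c_p\varepsilon^2\right|\leq C_p\varepsilon^3,\qquad c_p:=\frac p{4\sqrt{p-1}}.
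\]
Consequently, (\ref{cheeger}) fails for some smooth planar domain whenever $1<p<2$ and $p<\tilde p<p'$.
\end{proposition}

\begin{proof}
Use the conformal coordinates $\xi=n\vartheta$ and $y=n\log r\leq1$, with gradient $D$ and divergence $\operatorname{Div}$. If $Y=y+\Theta$ and $|D\Theta|$ is small, then
\begin{align*}
\operatorname{Div}(|DY|^{p-2}DY)={}&(p-1)\Theta_{yy}+\Theta_{\xi\xi}+O(|D\Theta|^2|D^2\Theta|)\\
&+(p-2)\Big[\tfrac12\big((p-1)\Theta_y^2+\Theta_\xi^2\big)_y+(\Theta_y\Theta_\xi)_\xi\Big].
\end{align*}
Let $d:=(p-1)^{-1/2}$ and $Y_\pm:=y+\Theta_\pm$, where
\[
\Theta_\pm:=-\varepsilon e^{dy}\cos\xi+\varepsilon^2e^{2dy}\left[\Big(\frac d2+\frac{(p-2)y}{4(p-1)}\Big)\cos2\xi-\frac{(p-2)d}4\right]\pm M\varepsilon^3e^{dy}.
\]
The terms of order $\varepsilon$ and $\varepsilon^2$ in the expansion cancel. What remains is $(\pm M+O(1))\varepsilon^3e^{dy}$, uniformly for $M\varepsilon\leq1$. Fix $M$ so large that, for small $\varepsilon$,
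\begin{equation}
\pm\operatorname{Div}(|DY_\pm|^{p-2}DY_\pm)\geq\varepsilon^3e^{dy}.\label{barrier}
\end{equation}
Solving $Y_\pm=0$ for $y$, we see that the sets $\Omega_\pm:=\{Y_\pm<0\}$, with the origin included, are given by
\begin{equation}
y<\varepsilon\cos\xi+c_p\varepsilon^2+O(\varepsilon^3).\label{sets}
\end{equation}

Let $z$ be the radial first eigenfunction of $B_1$, with eigenvalue $\lambda$, and let $\varrho:=e^{Y_\pm/n}$. Then $|\nabla\varrho|=e^{\Theta_\pm/n}|DY_\pm|$, and (\ref{radial}) gives, for $w_\pm:=z(\varrho)$,
\[
-\Delta_pw_\pm-\lambda w_\pm^{p-1}=n\,\frac{\varrho|z'(\varrho)|^{p-1}}{r^2}\operatorname{Div}\big(|\nabla\varrho|^{p-2}DY_\pm\big)+\lambda w_\pm^{p-1}\big(|\nabla\varrho|^p-1\big).
\]
The factor $\varrho|z'(\varrho)|^{p-1}/r^2$ lies between two positive constants. The divergence differs from the one in (\ref{barrier}) by $O(\varepsilon e^{dy}/n)$, and the last term is $O(\varepsilon e^{dy})$. So, for large $n$, $w_+$ is a positive supersolution in $\Omega_+$, and $w_-$ is a subsolution in $\Omega_-$ that vanishes on $\partial\Omega_-$. The origin is removable, because the gradients are bounded.

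Picone's inequality (see \cite{AH}) for $w_+$ and the Rayleigh quotient of $w_-$ give $\lambda_{p,p}(\Omega_+)\geq\lambda\geq\lambda_{p,p}(\Omega_-)$, that is,
\[
R_{p,p}(\Omega_+)\leq1\leq R_{p,p}(\Omega_-).
\]
By (\ref{sets}), both sets lie between two dilates of $\Omega_{\varepsilon,n}$ with ratios of the form $\exp\big((c_p\varepsilon^2+O(\varepsilon^3))/n\big)$. The estimate follows by domain monotonicity and scaling.

Finally, $c_p=c_{p'}$, and $c_p$ decreases strictly in $(1,2]$ and increases strictly in $[2,\infty)$. Thus $c_{\tilde p}<c_p$ for $p<\tilde p<p'$. Then $R_{\tilde p,\tilde p}(\Omega_{\varepsilon,n})>R_{p,p}(\Omega_{\varepsilon,n})$ for $\varepsilon$ small and $n$ large.
\end{proof}

\end{document}
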